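# The optimal stochastic sewing lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lê's stochastic sewing lemma gives convergence of the Riemann sums of an adapted germ $A$ when the conditional mean of $\delta A_{s,u,t}$ is $O(|t-s|^{1+\varepsilon})$ and its fluctuation is $O(|t-s|^{1/2+\varepsilon})$. We replace these powers by arbitrary monotone functions of the interval and determine exactly when the lemma holds. The first function must have a finite packing integral, and the second must admit a majorizing measure. The resulting remainder bound is attained, up to constants, for every such pair. We also prove a sharp lemma for germs that need not be adapted. It extends the convergence theorem of Matsuda and Perkowski and settles its borderline cases.

## 1. Introduction

### 1.1 Setting

Fix a filtered probability space with time set $[0,T]$, an exponent $1<m<\infty$, and a real separable Banach space $V$. Write $\|\cdot\|$ for the norm of $L^m=L^m(\Omega;V)$, and put $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$. By convention, $\mathbb E_t=0$ for $t<0$ and $\mathbb E_t=\mathrm{Id}$ for $t>T$.

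We assume that, for some $p\in(1,2]$ and $K\ge1$, all martingales in $L^m$ satisfy
$$\|M_n\|\le K\Big(\|M_0\|^p+\sum_{i=1}^n\|M_i-M_{i-1}\|^p\Big)^{1/p}.\tag{1}$$
For $V=\mathbb R^d$ this holds with $p=\min(m,2)$, by the Burkholder–Davis–Gundy and Minkowski inequalities. It also holds if $V$ has martingale type $p\le m$; see [2, §2]. Put $q=p/(p-1)\ge 2$. The setting of [1] is $p=q=2$.

An *interval* is a set $I=(s,t]$ with $0\le s<t\le T$. A *germ* is a family $A_I=A_{s,t}\in L^m$. It is *adapted* if each $A_{s,t}$ is $\mathcal F_t$-measurable. For $s<u<t$ and a finite partition $\pi$ into intervals, put
$$\delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t},\qquad A^\pi=\sum_{I\in\pi}A_I .$$
We study adapted germs that satisfy
$$\|\mathbb E_s\delta A_{s,u,t}\|\le\rho_1(s,t),\qquad \|\delta A_{s,u,t}-\mathbb E_s\delta A_{s,u,t}\|\le\rho_2(s,t).\tag{2}$$

### 1.2 Previous results

Lê [1, Theorem 2.1] proved that $A^\pi$ converges when $\rho_1=\Gamma_1(t-s)^{1+\varepsilon_1}$ and $\rho_2=\Gamma_2(t-s)^{1/2+\varepsilon_2}$. He raised the case of general $\rho_1,\rho_2$ in [1, Remark 2.16]. The main later extensions are the following.

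- Lê [2] allows $\rho_1=w^{1+\varepsilon}$ and $\rho_2=w^{1/p+\varepsilon}$, where $w$ is a continuous control (a superadditive function of the interval). He works in Banach spaces, with the conditional norms of Friz, Hocquet and Lê [3].
- Allan and Pieper [4] allow several discontinuous controls. A recent version with several controls is [5, Proposition 3.2].
- A version with logarithmic instead of geometric summability appears in [6]. For deterministic sewing, Dini and Besov conditions are in [7, 8].
- Gerencsér [9] and Matsuda and Perkowski [10] condition at an earlier time. In [10] the hypotheses are $\|\delta A_{s,u,t}\|\lesssim(t-s)^{\beta_2}$ and $\|\mathbb E_{s-\ell}\delta A_{s,u,t}\|\lesssim \ell^{-\alpha}(t-s)^{\beta_1}$ for $\ell\ge M(t-s)$, where $\beta_1>1$, $\beta_2>1/2$ and $\beta_1-\alpha>1/2$.

These are sufficient conditions, and their exponents are known to be optimal among powers. To my knowledge, no necessary and sufficient condition was known. The lemmas with random controls or Rosenthal-type hypotheses [11, 12] assume information of a different kind and are not addressed here.

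### 1.3 New results

A *gauge* is a finite nonnegative function $\rho(I)=\rho(s,t)$ that is nondecreasing under inclusion of intervals. We set $\rho(s,s)=0$ and $|\pi|_\rho=\max_{I\in\pi}\rho(I)$. The gauge is *fine* if $(0,T]$ has partitions with $|\pi|_\rho$ arbitrarily small. No continuity or superadditivity is assumed.

Let $N(\rho,\varepsilon)$ be the largest number of disjoint intervals $I$ with $\rho(I)>\varepsilon$. Let $B(r,\varepsilon)=\{v\in[0,T]:\rho(r\wedge v,r\vee v)\le\varepsilon\}$. Define
$$S(\rho)=\int_0^\infty N(\rho,\varepsilon)\,d\varepsilon,\qquad
\gamma(\rho)=\inf_\nu\sup_{r\in[0,T]}\int_0^{\rho(0,T)}\frac{d\varepsilon}{\nu(B(r,\varepsilon))^{1/p}},$$
where $\nu$ ranges over probability measures on $[0,T]$. We write $S(\rho;I)$ and $\gamma(\rho;I)$ when $[0,T]$ is replaced by the closure of $I$.

**Theorem 1 (exact criterion).** *Let $V=\mathbb R^d$ and $p=\min(m,2)$. For gauges $\rho_1,\rho_2$ the following are equivalent.*

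1. *On every filtered probability space, the Riemann sums of every adapted germ satisfying (2) converge in $L^m$ under refinement of partitions.*
2. *Both gauges are fine, $S(\rho_1)<\infty$, and $\gamma(\rho_2)<\infty$.*

**Theorem 2 (optimal estimate).** *Let $\rho_1,\rho_2$ be fine gauges, and put $\kappa=5^{q-1}$.*

**(a)** *Assume (1) and $S(\rho_1)+\gamma(\rho_2)<\infty$. Let $A$ be an adapted germ satisfying (2). For each $t$, its Riemann sums over $(0,t]$ converge in $L^m$ to a limit $\mathcal A_t$ as $|\pi|_{\rho_1+\rho_2}\to0$. For $I=(s,t]$, the remainder $R_I=\mathcal A_t-\mathcal A_s-A_I$ satisfies*
$$\|\mathbb E_sR_I\|\le2S(\rho_1;I),\qquad \|R_I\|\le4S(\rho_1;I)+96\kappa K\,\gamma(\rho_2;I).\tag{3}$$
*Up to modification, $\mathcal A$ is the only adapted process in $L^m$ with $\mathcal A_0=0$ whose remainders satisfy*
$$\sum_{(s,t]\in\pi}\big(\|\mathbb E_sR_{s,t}\|+\|R_{s,t}\|^p\big)\to0\quad\text{as }|\pi|_{\rho_1+\rho_2}\to0.\tag{4}$$

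**(b)** *Let $V=\mathbb R$ and $p=\min(m,2)$. The lower bounds below may be infinite.*

- *There is a deterministic germ with $A_{0,T}=0$, $|\delta A|\le\rho_1$, and $\liminf_{|\pi|_{\rho_1}\to0}A^\pi\ge S(\rho_1)/2$.*
- *There is an adapted germ with $A_{0,T}=0$, $\mathbb E_s\delta A_{s,u,t}=0$, $\|\delta A\|\le\rho_2$, and $\liminf_{|\pi|_{\rho_2}\to0}\|A^\pi\|\ge\gamma(\rho_2)/(16\kappa)$.*

*For $m\ge2$, the second germ consists of Wiener integrals $A_I=\int_I k_I\,dW$ with deterministic integrands.*

If the gauges tend to zero uniformly as $t-s\to0$, part (a) gives convergence as the ordinary mesh $|\pi|$ tends to zero. For $m\ge2$ the extremal $\delta A_{s,u,t}$ is Gaussian and independent of $\mathcal F_s$. So assuming higher or conditional moments cannot relax the criterion.

Section 5 recovers the power-law lemmas. It also gives an admissible gauge that is not dominated by any Dini function of any control.

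The last result drops adaptedness. Let $\Phi:(0,T]\times[0,T]\to[0,\infty)$ be nondecreasing in its first variable and nonincreasing in its second. For $Z=\delta A_{s,u,t}$, consider the hypothesis
$$\|Z\|\le\Phi(t-s,0),\qquad \|\mathbb E_{s-\ell}Z\|+\|Z-\mathbb E_{t+\ell}Z\|\le\Phi(t-s,\ell)\quad(0<\ell\le T).\tag{5}$$
Put $h_k=2^{-k}T$ and
$$\Psi(h)=h^{1/q}\Phi(h,0)+\int_0^T\Phi(h,\ell)\,\ell^{-1/p}\,d\ell .$$

**Theorem 3 (sewing without adaptedness).**

**(a)** *Assume (1) and $\int_0^T\Psi(h)h^{-2}\,dh<\infty$. For every germ satisfying (5), the Riemann sums over $(0,t]$ converge in $L^m$ as $|\pi|\to0$. The limit satisfies*
$$\|\mathcal A_t-A^\pi\|\le40KT^{1/p}\sum_{k\ge0:\ h_k<2|\pi|}\frac{\Psi(h_k)}{h_k}.$$

**(b)** *Let $V=\mathbb R$, $m\ge2$ and $p=2$. Assume that $\sum_{j\ge0}\Phi(2^{-j}h,\ell)\le C_0\Phi(h,\ell)$ for all $h,\ell$. If the integral in (a) is infinite, then some Gaussian germ adapted to a Brownian filtration satisfies (5), and $|A^\pi|\to\infty$ in probability as $|\pi|\to0$.*

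**Method and credit.** Testing a germ against a linear functional reduces stochastic sewing to deterministic sewing with an unknown "clock". This step uses the idea behind the duality of martingale type and cotype [13]. The deterministic estimate is Young's point-removal argument [14].

Majorizing measures, and their construction by optimizing over measures, come from the work of Fernique and Talagrand [15, 16]. For $p=2$, an integral of the same form characterizes almost everywhere convergence of orthogonal series [17, 18]. Condition (5) is modelled on McLeish's mixingales [19]. No theorem from these works is needed below.

## 2. Three lemmas

For a gauge $\rho$, let $e_n(\rho)$ be the supremum of $\min_i\rho(I_i)$ over families of $n$ disjoint intervals. Then $N(\rho,\varepsilon)\ge n$ if and only if $e_n(\rho)>\varepsilon$. Hence
$$S(\rho)=\sum_{n\ge1}e_n(\rho),\qquad S_\eta(\rho):=\int_0^\eta N(\rho,\varepsilon)\,d\varepsilon=\sum_{n\ge1}\min(e_n(\rho),\eta).$$
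We will use two inequalities:
$$S(\rho+\rho')\le2S(\rho)+2S(\rho'),\qquad \sum_{I\in\pi}S(\rho;I)\le S_{|\pi|_\rho}(\rho).\tag{6}$$
The first follows from $N(\rho+\rho',\varepsilon)\le N(\rho,\varepsilon/2)+N(\rho',\varepsilon/2)$. For the second, packings of different cells can be combined, and no subinterval of a cell has gauge above $|\pi|_\rho$.

**Lemma 4.** *Let $a$ be a germ with values in a normed space, with $|\delta a_{s,u,t}|\le\rho(s,t)$ for a gauge $\rho$. If $\pi'$ refines $\pi$, then*
$$|a^{\pi'}-a^\pi|\le2\sum_{I\in\pi}S(\rho;I).$$

*Proof.* It suffices to treat one cell $I$, partitioned by points $t_0<\dots<t_{k+1}$ with $k\ge1$. The intervals $(t_{i-1},t_{i+1}]$ with $i\le k$ odd are disjoint, and there are $\lceil k/2\rceil$ of them. So one has gauge at most $e_{\lceil k/2\rceil}$, computed within $I$. Removing the corresponding $t_i$ changes the Riemann sum by at most this amount. Removing all interior points in turn costs at most $\sum_{k\ge1}e_{\lceil k/2\rceil}=2S(\rho;I)$. ∎

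A *clock* is a nondecreasing function $F$ with values in $[0,1]$. We write $F(I)=F(t)-F(s)$. A probability measure $\nu$ on $[0,T]$ defines the clock $F_\nu(0)=0$, $F_\nu(t)=\nu([0,t])$ for $t>0$.

**Lemma 5.** *Let $\phi$ be a linear functional on $L^m$ of norm at most one. There is a clock $F$ on $\mathbb R$ such that, for all real $s<t$ and all $Z$ in the range of $\mathbb E_t-\mathbb E_s$,*
$$|\phi(Z)|\le K\|Z\|\,(F(t)-F(s))^{1/q}.$$

*Proof.* Let $c(s,t)$ be the norm of $\phi$ on that range. Take $t_0<\dots<t_n$, numbers $a_i\ge0$, and $Z_i$ in the range of $\mathbb E_{t_i}-\mathbb E_{t_{i-1}}$ with $\|Z_i\|\le1$. By (1),
$$\sum_i a_i\phi(Z_i)\le K\Big(\sum_i a_i^p\Big)^{1/p}.$$
Optimizing over $Z_i$ and $a_i$ gives $\sum_i c(t_{i-1},t_i)^q\le K^q$.

Let $F(t)$ be the supremum of $K^{-q}\sum_i c(t_{i-1},t_i)^q$ over finite increasing sequences in $(-\infty,t]$. Then $F$ is a clock. Appending $s$ and $t$ to a sequence shows that $F(s)+K^{-q}c(s,t)^q\le F(t)$. ∎

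The third lemma is used to construct examples.

**Lemma 6.** *Let $(a_i,b_i]$ be countably many intervals, and let $x_i\in L^m$. Suppose $\sum_i\|x_i\|1_{\{a_i<r<b_i\}}<\infty$ for every $r$. Put $A_{s,t}=\sum_i x_i1_{\{a_i<s<b_i\le t\}}$. Then $A_{0,T}=0$ and, for partitions $\pi$ of $(0,T]$,*
$$\delta A_{s,u,t}=-\sum_i x_i1_{\{s\le a_i<u<b_i\le t\}},\qquad A^\pi=\sum_i x_i1_{\{(a_i,b_i)\text{ contains a point of }\pi\}}.$$

*Proof.* The coefficient of $x_i$ in $\delta A_{s,u,t}$ is $1_{\{u<b_i\le t\}}(1_{\{a_i<s\}}-1_{\{a_i<u\}})$. In $A^\pi$, only the cell $(s,t]$ containing $b_i$ can contribute $x_i$, and it does so exactly when $a_i<s$. ∎

## 3. Clocks and majorizing measures

For a gauge $\rho$ and a clock $F$, the function $I\mapsto\rho(I)F(I)^{1/q}$ is again a gauge. Lemmas 4 and 5 lead to the quantity
$$\Lambda(\rho)=\sup_F S(\rho F^{1/q}),$$
and to its local version $\Lambda(\rho;I)$.

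**Proposition 7.** *Let $\rho$ be a fine gauge. Then*
$$\gamma(\rho)/(32\kappa)\le\Lambda(\rho)\le24\kappa\,\gamma(\rho).$$
*Moreover, there are an absolutely continuous probability measure $\mu$ and functions $f_I\in L^p(\mu)$, each vanishing outside $I$, such that $f_{(0,T]}=0$ and*
$$\|\delta f_{s,u,t}\|_{L^p(\mu)}\le\rho(s,t),\qquad \liminf_{|\pi|_\rho\to0}\int f^\pi\,d\mu\ge\frac{\gamma(\rho)}{16\kappa}.\tag{7}$$

*Proof.* Write $\gamma=\gamma(\rho)$ and $\Lambda=\Lambda(\rho)$. We may assume $D=\rho(0,T)>0$. Put $\varepsilon_n=2^{-n}D$.

For $n\ge1$, choose a partition $\mathcal G_n$ with $|\mathcal G_n|_\rho\le\varepsilon_n$ and as few cells as possible. These partitions need not be nested. Let $J_n(r)$ be the cell containing $r$, and let $J_n(0)$ be the first cell. For $J\in\mathcal G_n$, let $\hat J$ be the union of $J$ and its two nearest neighbours on each side, as far as they exist.

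By minimality, an interval of gauge at most $\varepsilon_n$ cannot contain two adjacent cells. Therefore, for $J\in\mathcal G_n$,
$$\rho(I)\le\varepsilon_n\ \text{ and }\ I\cap J\neq\emptyset\quad\Longrightarrow\quad I\subset\hat J.\tag{8}$$
For the same reason, if $r\in J$ and $\hat J=(a,b]$, then $B(r,\varepsilon_n)$ lies in $(a,b]$ when $a>0$, and in $[0,b]$ when $a=0$. So every probability measure $\nu$ satisfies
$$\nu(B(r,\varepsilon_n))\le F_\nu(\hat J_n(r)),\qquad r\in(0,T].\tag{9}$$

Define
$$H(F)=\sum_{n\ge1}\varepsilon_n\sum_{J\in\mathcal G_n}F(J)^{1/q},\qquad H=\sup_FH(F).$$
We first show that, for every clock $F$,
$$X:=\sum_{J\in\mathcal G_n}F(J)^{1/q}\le\kappa Y,\qquad\text{where } Y:=\sum_{J\in\mathcal G_n}F(J)F(\hat J)^{-1/p}.\tag{10}$$
Terms with $F(J)=0$ are omitted. Subadditivity of $x^{1/q}$ gives $\sum_JF(\hat J)^{1/q}\le5X$. Hölder's inequality then gives $X\le Y^{1/q}(5X)^{1/p}$, which is (10).

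*Step 1: $\gamma\le H$.* Assume $H<\infty$. Let $H_k$ be the sum of the first $k$ terms of the series defining $H(\cdot)$. For a probability measure on $(0,T]$, it is a continuous function of the masses of the cells in the common refinement of $\mathcal G_1,\dots,\mathcal G_k$. So it has a maximizer $\nu_k$.

By homogeneity, for $r\in(0,T]$ and $\lambda>0$,
$$H_k(\nu_k+\lambda\delta_r)\le(1+\lambda)^{1/q}H_k(\nu_k).$$
Taking right derivatives at $\lambda=0$ gives
$$\sum_{n\le k}\varepsilon_n\,\nu_k(J_n(r))^{-1/p}\le H_k(\nu_k)\le H.$$
This also holds for $r=0$, since the first cells of these $k$ partitions have a common point.

Let $\nu$ be a weak subsequential limit of $(\nu_k)$ on $[0,T]$. The portmanteau theorem and Fatou's lemma give $\sum_n\varepsilon_n\nu(\overline{J_n(r)})^{-1/p}\le H$ for all $r$. For $\varepsilon\in[\varepsilon_n,2\varepsilon_n]$ we have $\overline{J_n(r)}\subset B(r,\varepsilon)$. Hence $\gamma\le H$.

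*Step 2: $H\le4\kappa\gamma$.* Suppose that the integrals defining $\gamma$ are at most $M$ for some $\nu$. Given a clock $F$, put $G=(F+F_\nu)/2$. Applying (9) on each range $[\varepsilon_n/2,\varepsilon_n]$ gives
$$\sum_n\varepsilon_n\,G(\hat J_n(r))^{-1/p}\le2^{1+1/p}M,\qquad r\in(0,T].$$
The $k$-th partial sum is constant on each cell $Q$ of the common refinement of $\mathcal G_1,\dots,\mathcal G_k$. Multiply it by $G(Q)$, sum over $Q$, apply (10), and let $k\to\infty$. This yields $H(G)\le2^{1+1/p}\kappa M$. Hence $H(F)\le2^{1/q}H(G)\le4\kappa M$.

*Step 3: $\Lambda\le6H$.* Fix a clock $F$, a number $\lambda>0$, and finitely many disjoint intervals with $\rho(I)F(I)^{1/q}>\lambda$. Let $\mathcal I_n$ consist of those with $\varepsilon_n<\rho(I)\le2\varepsilon_n$.

Each $I\in\mathcal I_n$ has $F(I)>x_n:=(\lambda/(2\varepsilon_n))^q$ and is contained in no cell of $\mathcal G_n$. If it meets a cell $J$, an endpoint of $J$ therefore lies in its interior. So each cell meets at most two members of $\mathcal I_n$. It follows that
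$$x_n\,\#\mathcal I_n\le\sum_{I\in\mathcal I_n}\sum_{J\in\mathcal G_n}\min(F(I\cap J),x_n)\le\sum_{J\in\mathcal G_n}\min(F(J),2x_n).$$
Consequently,
$$N(\rho F^{1/q},\lambda)\le\sum_n\sum_{J\in\mathcal G_n}\min\Big\{\Big(\frac{2\varepsilon_nF(J)^{1/q}}{\lambda}\Big)^q,\,2\Big\}.$$
Since $q\ge2$, we have $\int_0^\infty\min\{(b/\lambda)^q,2\}\,d\lambda\le3b$. Integrating in $\lambda$ gives $S(\rho F^{1/q})\le6H(F)$. Together with Step 2, this proves $\Lambda\le24\kappa\gamma$.

*Step 4: the functions $f_I$.* Each $H_k(F)$ depends on finitely many values of $F$. By linear interpolation, $H$ is therefore also the supremum of $H(\mu)$ over absolutely continuous probability measures $\mu$.

There is such a $\mu$ with positive density and $H(\mu)\ge H/4$. If $H<\infty$, average the uniform law with a measure achieving at least $H/2$. If $H=\infty$, take half the uniform law plus $\sum_{k\ge2}2^{-k}\mu_k$, where $H(\mu_k)\ge4^k$. Then $H(\mu)=\infty$.

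Put
$$g_n=\sum_{J\in\mathcal G_n}\mu(\hat J)^{-1/p}1_J,\qquad f_I=\frac14\,1_I\sum_{n\ge1:\ \varepsilon_n\ge\rho(I)}\varepsilon_ng_n .$$
If $\rho(I)\le\varepsilon_n$, then (8) gives $g_n\le\mu(I)^{-1/p}$ on $I$, so $\|1_Ig_n\|_{L^p(\mu)}\le1$. Thus the series converges in $L^p(\mu)$. Also $f_{(0,T]}=0$.

If $I$ is split into $I_1$ and $I_2$, then
$$f_{I_1}+f_{I_2}-f_I=\frac14\sum_{i=1,2}\ \sum_{n:\ \rho(I_i)\le\varepsilon_n<\rho(I)}\varepsilon_n1_{I_i}g_n .$$
The norm of this function is at most $\frac12\sum_{\varepsilon_n<\rho(I)}\varepsilon_n\le\rho(I)$. This is the first part of (7).

Next, $f^\pi\ge\frac14\sum_{\varepsilon_n\ge|\pi|_\rho}\varepsilon_ng_n$ pointwise. By (10) and Step 1,
$$\liminf_{|\pi|_\rho\to0}\int f^\pi\,d\mu\ge\frac{H(\mu)}{4\kappa}\ge\frac{\gamma}{16\kappa}.$$

Finally, consider the scalar germ $a_I=\int f_I\,d\mu$. By Hölder's inequality, $|\delta a|\le\rho F_\mu^{1/q}$. Lemma 4 gives $|a^\pi|\le2\Lambda$ for every $\pi$, and so $\gamma\le32\kappa\Lambda$. ∎

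Finiteness of $\Lambda$ will give bounded Riemann sums. To get convergence we need a tail estimate that is uniform over clocks. The next lemma shows that this is automatic.

**Lemma 8.** *Suppose $\Lambda(\rho)<\infty$, and put $\theta(\eta)=\sup_FS_\eta(\rho F^{1/q})$. Then $\theta(\eta)\to0$ as $\eta\to0$. Moreover, every partition satisfies*
$$\Big(\sum_{I\in\pi}\Lambda(\rho;I)^p\Big)^{1/p}\le\theta(|\pi|_\rho)\le\Lambda(\rho).\tag{11}$$

*Proof.* We claim that $\tau_k:=\sup_F\sum_{n>k}e_n(\rho F^{1/q})$ tends to zero. Otherwise there are $c>0$, clocks $F_1,F_2,\dots$ and disjoint finite sets $B_1,B_2,\dots\subset\mathbb N$ with
$$\sum_{n\in B_j}e_n(\rho F_j^{1/q})\ge c\quad\text{for all }j.$$
The clock $F=M^{-1}\sum_{j\le M}F_j$ satisfies $e_n(\rho F^{1/q})\ge M^{-1/q}e_n(\rho F_j^{1/q})$ for $j\le M$. Hence $\Lambda(\rho)\ge cM^{1-1/q}$ for every $M$, a contradiction. Since $\theta(\eta)\le k\eta+\tau_k$ for every $k$, the first assertion follows.

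For (11), take a clock $F_I$ on the closure of each cell, and numbers $c_I\ge0$ with $\sum_I c_I^q=1$. Let $F$ be a clock whose increments inside $I$ are those of $c_I^qF_I$. By (6),
$$\sum_Ic_I\,S(\rho F_I^{1/q};I)=\sum_IS(\rho F^{1/q};I)\le\theta(|\pi|_\rho).$$
Now optimize over the $F_I$ and the $c_I$. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 2(a).** By Proposition 7, $\Lambda(\rho_2)<\infty$. Let $\theta$ be the function of Lemma 8 for $\rho_2$.

Take a functional $\phi$ of norm at most one, with its clock $F$ from Lemma 5. By adaptedness, $\delta A_{s,u,t}-\mathbb E_s\delta A_{s,u,t}$ lies in the range of $\mathbb E_t-\mathbb E_s$. So the scalar germ $a_I=\phi(A_I)$ satisfies
$$|\delta a|\le\rho_1+K\rho_2F^{1/q}.$$
If $\pi'$ refines $\pi$, then Lemma 4 and (6) give
$$|\phi(A^{\pi'}-A^\pi)|\le4\sum_{I\in\pi}S(\rho_1;I)+4K\sum_{I\in\pi}S(\rho_2F^{1/q};I).\tag{12}$$
Put $\eta=|\pi|_{\rho_1+\rho_2}$. Use (6) again and take the supremum over $\phi$:
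$$\|A^{\pi'}-A^\pi\|\le4S_\eta(\rho_1)+4K\theta(\eta).$$
The right side tends to zero with $\eta$. Comparing two partitions with their common refinement shows that the Riemann sums over any interval are Cauchy. Their limits are adapted and additive over adjacent intervals. This defines $\mathcal A$.

Taking $\pi=\{I\}$ in (12) and passing to the limit in $\pi'$ gives
$$\|R_I\|\le4S(\rho_1;I)+4K\Lambda(\rho_2;I).\tag{13}$$
Proposition 7, applied on $I$, now gives the second bound in (3). For the first bound, apply Lemma 4 to the germ $J\mapsto\mathbb E_sA_J$ on $I=(s,t]$. Its $\delta$ is bounded by $\rho_1$, by the tower property.

By (3), (6), (11) and (13),
$$\sum_{\pi}\|\mathbb E_sR_{s,t}\|\le2S_\eta(\rho_1),\qquad\Big(\sum_{\pi}\|R_{s,t}\|^p\Big)^{1/p}\le4S_\eta(\rho_1)+4K\theta(\eta).$$
This proves (4).

Let $Y$ be the difference of two adapted processes that start at zero and satisfy (4). By (1), every partition $\pi$ of $(0,v]$ satisfies
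$$\|Y_v\|\le\sum_\pi\|\mathbb E_s(Y_t-Y_s)\|+2K\Big(\sum_\pi\|Y_t-Y_s\|^p\Big)^{1/p}.$$
The right side tends to zero with $|\pi|_{\rho_1+\rho_2}$, so $Y_v=0$. ∎

*Remark.* This proof uses only (1) and the fact that the $\mathbb E_t$ are contractions on a Banach space with $\mathbb E_u\mathbb E_v=\mathbb E_{u\wedge v}$. It therefore applies on $[s,T]$ to the conditional norms $\|(\mathbb E_s|\cdot|^m)^{1/m}\|_{L^n}$, $m\le n\le\infty$, of [2, 3]. Inequality (1) for these norms is proved in [2, §2].

**Proof of Theorem 2(b).** For the first germ, we may assume $\rho_1(0,T)>0$. Put $\varepsilon_n=2^{-n}\rho_1(0,T)$. For each $n\ge1$, choose $N(\rho_1,\varepsilon_n)$ disjoint intervals of gauge greater than $\varepsilon_n$. This number is finite because $\rho_1$ is fine. Give each of these intervals the weight $\varepsilon_n/2$, and apply Lemma 6.

At most one interval of each level contributes to $\delta A_{s,u,t}$, and only levels with $\varepsilon_n<\rho_1(s,t)$ contribute. Hence $|\delta A|\le\rho_1$.

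If $\varepsilon_n\ge|\pi|_{\rho_1}$, every interval of level $n$ has a point of $\pi$ in its interior. Therefore
$$\liminf A^\pi\ge\frac12\sum_{n\ge1}\varepsilon_nN(\rho_1,\varepsilon_n)\ge\frac12S(\rho_1).$$

For the second germ, take $\mu$ and $f_I$ from Proposition 7, applied to $\rho_2$. Define a linear isometry $U:L^p(\mu)\to L^m$ as follows.

- If $m\ge2$, let $Uf=c_m^{-1}\int_0^T f\sqrt{d\mu/dr}\,dW_r$, with the Brownian filtration. Here $c_m$ is the $L^m$ norm of a standard normal variable.
- If $m<2$, let $Uf=\xi f(\tau)$, where $\tau$ has law $\mu$ and $\xi$ is an independent symmetric sign. Take $\mathcal F_t=\sigma(\tau,\xi1_{\{\tau\le t\}})$.

In both cases, if $f$ vanishes outside $(s,t]$, then $Uf$ is $\mathcal F_t$-measurable and $\mathbb E_sUf=0$. Put $A_I=Uf_I$. Since $\|A^\pi\|=\|f^\pi\|_{L^p(\mu)}\ge\int f^\pi d\mu$, the claims follow from (7). ∎

**Proof of Theorem 1.** In view of Theorem 2, it remains to show that statement 1 forces both gauges to be fine.

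Suppose $\rho\in\{\rho_1,\rho_2\}$ has no partition with $|\pi|_\rho\le c$, where $c>0$. Let $r$ be the supremum of the $t\ge0$ for which $(0,t]$ has such a partition, counting $t=0$. If the supremum is attained, then $r<T$ and $\rho(r,v)>c$ for all $v>r$. If it is not attained, then $r>0$ and $\rho(v,r)>c$ for all $v<r$.

In the first case, put $A_{r,v}=X_v$ for $v>r$. In the second, put $A_{v,r}=X_v$ for $v<r$. Let $A$ vanish on all other intervals. Here
$$X_v=\frac c2\,1_{\mathbb Q}(v)\quad\text{for }\rho_1,\qquad X_v=\frac c2\,1_{\mathbb Q}(v)\,\frac{W_v-W_r}{\|W_v-W_r\|}\quad\text{for }\rho_2 .$$
Then $\|\delta A_{s,u,t}\|\le c$, and $\delta A_{s,u,t}=0$ unless $\rho(s,t)>c$. The first choice is deterministic, and the second is adapted with $\mathbb E_s\delta A_{s,u,t}=0$. So (2) holds. However, every partition has a refinement with $\|A^\pi\|=0$ and a refinement with $\|A^\pi\|=c/2$. ∎

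## 5. Comparison with controls and Dini conditions

**Corollary 9.** *Every fine gauge satisfies*
$$\gamma(\rho)\le64\kappa\sum_{n\ge1}n^{-1/q}e_n(\rho).\tag{14}$$
*Suppose that $\rho_1,\rho_2$ are fine and $\rho_i\le\omega_i(w_i)$, where each $w_i$ is a control, possibly discontinuous, and each $\omega_i$ is nondecreasing. Then Theorem 2(a) applies if*
$$\int_0^1\frac{\omega_1(x)}{x^2}\,dx<\infty,\qquad\int_0^1\frac{\omega_2(x)}{x^{1+1/p}}\,dx<\infty.\tag{15}$$
*If $\rho_i(s,t)=\omega_i(t-s)$, then (15) is equivalent to $S(\rho_1)+\gamma(\rho_2)<\infty$.*

*Proof.* Among $2n-1$ disjoint intervals, at most $n-1$ have $\rho>e_n(\rho)$, and at most $n-1$ have $F>1/n$. So
$$e_{2n}(\rho F^{1/q})\le e_{2n-1}(\rho F^{1/q})\le n^{-1/q}e_n(\rho).$$
With Proposition 7 this gives (14).

By superadditivity, $e_n(\rho_i)\le\omega_i(w_i(0,T)/n)$. Comparing sums with integrals shows that (15) is sufficient.

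For the converse, use the uniform partition into $n$ cells and the clock $F(t)=t/T$. They give $e_n(\rho_1)\ge\omega_1(T/n)$ and $e_n(\rho_2F^{1/q})\ge n^{-1/q}\omega_2(T/n)$. ∎

For powers, the same bounds give $S(w^{1+\varepsilon};I)\lesssim w(I)^{1+\varepsilon}$ and $\gamma(w^{1/p+\varepsilon};I)\lesssim w(I)^{1/p+\varepsilon}$. So Theorem 2(a) recovers the sewing lemmas of [1, 2], up to the values of the constants.

The next example shows that the criterion is strictly more general than (15), whatever control is used.

**Example 10 (a critical singular weight).** Let $T=1$, $p=2$ and $\beta>1/2$. Let $g$ be positive and nondecreasing on $(0,1]$, with $g(0+)=0$. Consider the fine gauge
$$\rho(s,t)=g(t)\,t^{-\beta}(t-s)^\beta .$$
Then
$$\gamma(\rho)<\infty\quad\Longleftrightarrow\quad\int_0^1g(t)^2\,\frac{dt}t<\infty .$$

*Proof.* For $k\ge0$, put $I_k=(2^{-k-1},2^{-k}]$ and $g_k=g(2^{-k})$. The integral is finite exactly when $G^2:=\sum_kg_k^2$ is finite. Since $\Lambda(\rho;I_k)\ge\rho(I_k)=2^{-\beta}g_k$, necessity follows from (11) and Proposition 7.

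Conversely, suppose $G<\infty$. Let $\nu$ put mass $1/2$ at $0$ and spread mass $g_k^2/(2G^2)$ uniformly over each $I_k$. Balls centred at $0$ have mass at least $1/2$. Now let $r\in I_k$.

- If $\varepsilon\ge g_k$, then $0\in B(r,\varepsilon)$, so the ball has mass at least $1/2$.
- If $\varepsilon<g_k$, the ball contains every $v\in I_k$ with $|v-r|\le|I_k|(\varepsilon/g_k)^{1/\beta}$. Its mass is therefore at least $g_k^2(\varepsilon/g_k)^{1/\beta}/(2G^2)$.

Integrating in $\varepsilon$ gives $\gamma(\rho)\le\sqrt2\,g(1)+\sqrt2\,G\cdot2\beta/(2\beta-1)$. ∎

Now choose $g$ with $g_k=(k+2)^{-1/2}/\log(k+2)$. Then $\gamma(\rho)<\infty$. But $e_n(\rho)\ge2^{-\beta}g_{n-1}$, so the series in (14) diverges. Hence there is no bound $\rho\le\omega_2(w)$ with $w$ a control and $\omega_2$ as in (15).

## 6. Proof of Theorem 3

The function $\Psi$ is nondecreasing. So $\int_0^T\Psi(h)h^{-2}\,dh$ is finite if and only if $\sum_k\Psi(h_k)/h_k$ is finite.

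**Proof of (a).** Fix $\phi$ of norm at most one, with its clock $F$ on $\mathbb R$. Define a gauge by
$$\sigma(J)=\sup\{|\phi(\delta A_{s,u,t})|:(s,t]\subset J,\ s<u<t\}.$$
Put $F_j(x)=(F(x+3h_j)-F(x-3h_j))^{1/q}$ and
$$\psi_k=2K\Big(\Phi(h_k,0)F_k+\sum_{j=0}^k\Phi(h_k,h_j)F_j\Big).$$
We claim that
$$\sigma(J)\le\psi_k(x)\qquad\text{whenever }x\in J\text{ and }|J|\le h_k.\tag{16}$$

Take $Z=\delta A_{s,u,t}$ with $(s,t]\subset J$, and put $Q_\ell=\mathbb E_{t+\ell}-\mathbb E_{s-\ell}$. Since $Q_{2T}=\mathrm{Id}$,
$$Z=Q_{h_k}Z+\sum_{j=0}^k(Q_{2h_j}-Q_{h_j})Z.$$
By (5), the first term has norm at most $2\Phi(h_k,0)$. The $j$-th summand has norm at most $2\Phi(h_k,h_j)$ and lies in the range of $Q_{2h_j}$. Also $[s-2h_j,t+2h_j]\subset[x-3h_j,x+3h_j]$ for $j\le k$. Applying Lemma 5 to each term proves (16).

Since $\int_{\mathbb R}F_j^q\le6h_j$, Hölder's inequality gives $\int_0^TF_j\le T^{1/p}(6h_j)^{1/q}$. Monotonicity of $\Phi$ gives
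$$h_j^{1/q}\Phi(h_k,h_j)\le2\int_{h_j/2}^{h_j}\Phi(h_k,\ell)\,\ell^{-1/p}\,d\ell .$$
Because $4\cdot6^{1/q}\le10$, it follows that
$$\int_0^T\psi_k\le10KT^{1/p}\Psi(h_k).\tag{17}$$

Now take disjoint intervals $J\subset I$ with $\sigma(J)>\lambda$. By (16), those with $h_k/2<|J|\le h_k$ lie in $\{x\in I:\psi_k(x)>\lambda\}$. Their number is at most $2/h_k$ times the Lebesgue measure of this set. Summing over $k$ and integrating in $\lambda$ gives
$$S(\sigma;I)\le\sum_{k:\ h_k<2|I|}\frac2{h_k}\int_I\psi_k .$$
Apply Lemma 4 and (17), and take the supremum over $\phi$. For every refinement $\pi'$ of $\pi$ we obtain
$$\|A^{\pi'}-A^\pi\|\le40KT^{1/p}\sum_{k:\ h_k<2|\pi|}\frac{\Psi(h_k)}{h_k}.$$
So the Riemann sums are Cauchy as $|\pi|\to0$, and the stated bound follows. ∎

**Proof of (b).** Let $J=(a,b]$ be a dyadic subinterval of $(T/2,T]$, of length $h=h_k$ with $k\ge1$. For $0<\varepsilon<\Phi(h,0)$, put
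$$L_\varepsilon=\sup\{\ell\in[0,T]:\Phi(h,\ell)>\varepsilon\},\qquad U_\varepsilon=(a-L_\varepsilon/2,\,b]\subset(0,T].$$
Define
$$g_J=\int_0^{\Phi(h,0)}|U_\varepsilon|^{-1/2}\,1_{U_\varepsilon}\,d\varepsilon .$$

The integrand has norm one in $L^2(0,T)$. For $\ell>0$, it vanishes on $(0,a-\ell]$ unless $L_\varepsilon>\ell$, which forces $\varepsilon<\Phi(h,\ell)$. Hence
$$\|g_J\|_{L^2}\le\Phi(h,0),\qquad\|g_J1_{(0,a-\ell]}\|_{L^2}\le\Phi(h,\ell).\tag{18}$$
By Fubini's theorem, $\Psi(h)=\int_0^{\Phi(h,0)}(h^{1/2}+2L_\varepsilon^{1/2})\,d\varepsilon$. Therefore
$$\int_0^Tg_J=\int_0^{\Phi(h,0)}(h+L_\varepsilon/2)^{1/2}\,d\varepsilon\ge\frac{\Psi(h)}4 .$$

Apply Lemma 6 to these intervals, with $x_J=(C_0c_m)^{-1}\int g_J\,dW$. Its summability hypothesis follows from (18) and the growth assumption on $\Phi$. The resulting germ is adapted, centred and Gaussian.

The variable $-\delta A_{s,u,t}$ is a sum of terms $x_J$ with $J\subset(s,t]$, at most one of each dyadic length. So (18) and the growth assumption give (5).

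There are $T/(2h_k)$ intervals of length $h_k$. If $h_k>|\pi|$, each of them has a point of $\pi$ in its interior. Since all $g_J$ are nonnegative,
$$\mathbb E[A^\pi W_T]\ge\frac{T}{8C_0c_m}\sum_{k\ge1:\ h_k>|\pi|}\frac{\Psi(h_k)}{h_k}\longrightarrow\infty\qquad\text{as }|\pi|\to0 .$$
So the variance of the Gaussian variable $A^\pi$ tends to infinity. ∎

**Comparison with Matsuda and Perkowski.** The hypotheses of [10] give (5) with
$$\Phi(h,\ell)=\begin{cases}Ch^{\beta_2},&\ell\le Mh,\\ C\min(h^{\beta_2},h^{\beta_1}\ell^{-\alpha}),&\ell>Mh,\end{cases}$$
where we may take $M\ge1$. Then
$$\Psi(h)\lesssim h^{\beta_2+1/2}+h^{\beta_1}\int_h^T\ell^{-\alpha-1/2}\,d\ell .$$
Their three strict inequalities make this $O(h^{1+\varepsilon})$ for some $\varepsilon>0$. So Theorem 3(a) contains their convergence theorem.

Theorem 3 also decides what happens on the boundary of their range. Let $m\ge2$, $\alpha\ge0$, $a\ge0$ and $\beta=\max(1,\alpha+\tfrac12)$, and take
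$$\Phi(h,\ell)=h^\beta(h+\ell)^{-\alpha}\big(\log(2T/h)\big)^{-a}.$$
The growth assumption holds because $\Phi(h/2,\ell)\le2^{-1/2}\Phi(h,\ell)$. Direct integration shows that $\Psi(h)$ is of order $h(\log(2T/h))^{-a}$ if $\alpha\ne1/2$, and of order $h(\log(2T/h))^{1-a}$ if $\alpha=1/2$. So the sewing lemma holds on this boundary exactly when $a>1$, except at the corner $(\alpha,\beta)=(\tfrac12,1)$, where it holds exactly when $a>2$.
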